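\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\Mov}{Mov}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pp}[1]{\langle #1^{n-1}\rangle}
\newcommand{\eps}{\varepsilon}

\title[The best constant in Brunn--Minkowski stability]{Hodge--Riemann relations and the best constant in Brunn--Minkowski stability for big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Xiao conjectured a stability estimate of Figalli--Maggi--Pratelli type for the Brunn--Minkowski inequality on a compact K\"ahler manifold of dimension $n$. We study the best constant in this estimate.
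(1) The conjecture holds for all big classes with the constant $c_n=n\sqrt{2/(n-1)}\cot(\pi/2n)$.
(2) This constant is optimal for $n=2,3,4,6$, and optimal up to a factor $1+O(1/n)$ in general. The best constant is therefore asymptotic to $\frac{2\sqrt2}{\pi}n^{3/2}$. The examples are flag varieties of rank two and Hecke correspondences between moduli spaces of vector bundles.
(3) The cotangent comes from a sharp effective form of the Hodge index theorem, which we derive from the Hodge--Riemann relation in bidegree $(2,2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hodge--Riemann relations}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\geq2$, and cohomology has real coefficients. A K\"ahler class $a$ satisfies the following two relations.
\begin{quote}
(\textbf{HIT}) \emph{If $0\neq\xi\in H^{1,1}(X)$ and $a^{n-1}\cdot\xi=0$, then $a^{n-2}\cdot\xi^2<0$.}

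\smallskip
\noindent(\textbf{HR}) \emph{If $n\geq4$, $\chi\in H^{2,2}(X)$ and $a^{n-3}\cdot\chi=0$, then $a^{n-4}\cdot\chi^2\geq0$.}
\end{quote}
Write $|\alpha|$ for the volume of a class and $\langle-\rangle$ for the positive product. For big classes, (\textbf{HIT}) leads to the Brunn--Minkowski and Khovanskii--Teissier inequalities
\begin{gather}
|\alpha+\beta|^{1/n}\geq|\alpha|^{1/n}+|\beta|^{1/n},\tag{\textbf{BM}}\\
\pp{\alpha}\cdot\beta\geq|\alpha|^{(n-1)/n}|\beta|^{1/n}.\tag{\textbf{KT}}
\end{gather}
We show that (\textbf{HR}) controls the constant in their stable versions.

\subsection{Motivation}
For big nef classes, equality in (\textbf{BM}) or (\textbf{KT}) forces proportionality \cite{BFJ09,FX19}. Hu and Xiao \cite{HX25} measure the distance to equality as follows. The notation $\gamma\leq\alpha$ means that $\alpha-\gamma$ is pseudo-effective (psef).

\begin{defn}
For big classes $\alpha,\beta$, the two deficits are
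\[
B(\alpha,\beta)=\frac{|\alpha+\beta|^{1/n}}{|\alpha|^{1/n}+|\beta|^{1/n}}-1,\qquad
K(\alpha,\beta)=\frac{\pp{\alpha}\cdot\beta}{|\alpha|^{(n-1)/n}|\beta|^{1/n}}-1 .
\]
The relative size is $\sigma(\alpha,\beta)=\max\{|\alpha|/|\beta|,|\beta|/|\alpha|\}^{1/n}$. The relative asymmetry index is
\[
F(\alpha,\beta)=1-\sup\big\{|\gamma|:\ \gamma\text{ movable},\ \gamma\leq|\alpha|^{-1/n}\alpha,\ \gamma\leq|\beta|^{-1/n}\beta\big\}.
\]
\end{defn}

Guided by the theorem of Figalli, Maggi and Pratelli on convex bodies \cite{FMP09,FMP10}, they conjectured \cite[Section 1.3.4]{HX25} that big movable classes satisfy
\begin{equation}\tag{\textbf{FMP}}
F(\alpha,\beta)\leq c(n)\sqrt{\sigma(\alpha,\beta)B(\alpha,\beta)} .
\end{equation}
For $F$ itself they obtained the exponent $1/n$ in place of $1/2$, for nef classes on projective manifolds. They reached the exponent $1/2$ for two substitutes of $F$, defined through Monge--Amp\`ere equations and through Newton--Okounkov bodies. We consider the sharp form of their problem:
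\begin{quote}
\begin{center}
\emph{What is the best constant in (\textbf{FMP})?}
\end{center}
\end{quote}
For convex bodies, Harutyunyan \cite{Har18} conjectured that it grows linearly in $n$. For cohomology classes the growth turns out to be faster.

\subsection{The main results}

\subsubsection{FMP type estimates}
Set
\[
c_n=n\sqrt{\frac{2}{n-1}}\,\cot\frac{\pi}{2n}.
\]

\begin{thrmx}\label{thmA}
For all big classes $\alpha,\beta$ on $X$,
\[
F(\alpha,\beta)\leq c_n\sqrt{\sigma(\alpha,\beta)B(\alpha,\beta)}
\qquad\text{and}\qquad
F(\alpha,\beta)\leq\frac{c_n}{2}\sqrt{K(\alpha,\beta)} .
\]
\end{thrmx}

The classes need not be movable, and the deficits need not be small.

\subsubsection{Optimality}

\begin{thrmx}\label{thmB}
Consider either inequality of Theorem \ref{thmA}, and let $c_n^{\rm opt}$ be the smallest number that can replace $c_n$ in it. Then:
\begin{enumerate}
\item $c_n^{\rm opt}=c_n$ for $n=2,3,4,6$.
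\item $c_n^{\rm opt}=(1-O(1/n))\,c_n$. In particular $c_n^{\rm opt}/n^{3/2}\to2\sqrt2/\pi$.
\end{enumerate}
The same holds if one allows only ample classes on projective manifolds.
\end{thrmx}

We do not know whether $c_n^{\rm opt}=c_n$ in the remaining dimensions.

\subsubsection{An effective Hodge index theorem}
The infinitesimal form of Theorem \ref{thmA} says that a primitive class with small square is a difference of psef classes with small degree.

\begin{thrmx}\label{thmC}
Let $a$ be a K\"ahler class with $a^n=1$, and let $\xi\in H^{1,1}(X)$ satisfy $a^{n-1}\cdot\xi=0$. Then $\xi=\xi_+-\xi_-$ for psef classes $\xi_\pm$ with
\[
a^{n-1}\cdot\xi_\pm\leq\frac12\cot\Big(\frac{\pi}{2n}\Big)\sqrt{-a^{n-2}\cdot\xi^2}.
\]
\end{thrmx}

To prove it, we follow a path of classes $\gamma$ along which $\pp{\gamma}$ moves on a straight line. The relation (\textbf{HR}) gives a fourth order differential inequality for the volume on this path. We then compare the volume with the model $\operatorname{Re}z^n$ on a sector of angle $\pi/n$. The path usually leaves the K\"ahler cone, so the inequality must first be carried over to movable classes.

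The comparison is in the spirit of Yau's Schwarz lemma \cite{Yau78}. The computation on the K\"ahler cone (Lemma \ref{kahler}) is related to the curvature formulas for Hodge metrics in \cite{Wil04,Mag12,Wang16}. The dual volume of curve classes, and its use in inverting $\gamma\mapsto\pp{\gamma}$, come from Lehmann--Xiao \cite{LX19}. We rely on two deep analytic results: Tosatti's recent proof of the transcendental Morse inequality \cite{Tos26}, and the numerical criterion of Fang--Ma \cite{FM23}. For projective $X$, the work of Witt Nystr\"om \cite{WN19} can replace \cite{Tos26}.

\subsection{Organization}
Section \ref{secpre} states the results that we quote and draws some consequences. Section \ref{secHR} extends a concavity property from K\"ahler classes to movable classes. Theorems \ref{thmC}, \ref{thmA} and \ref{thmB} are proved in Sections \ref{seceff}, \ref{secFMP} and \ref{secopt} respectively.

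\section{Preliminaries}\label{secpre}

\subsection{Positivity}
The letter $\omega$ denotes a K\"ahler class on $X$. Elements of $H^{n-1,n-1}(X)$ are called curve classes. We write $C\preceq C'$ if $C'-C$ lies in the dual cone $\Psef^1(X)^*$, and we set
\[
\cM=\text{interior of }\Mov^1(X),\qquad \cB=\text{interior of }\Psef^1(X)^* .
\]
A \emph{model} is a modification $\pi:Y\to X$ with $Y$ a compact K\"ahler manifold. The exceptional prime divisors form a basis of $\ker\pi_*\subset H^{1,1}(Y)$, and $\pi^*$ preserves $\preceq$. A K\"ahler class $a$ on $Y$ satisfies $a^n\leq|\pi_*a|$.

We use the following properties of the divisorial Zariski decomposition $\alpha=P(\alpha)+N(\alpha)$ of a psef class \cite{Bou04,BDPP13}.
\begin{itemize}
\item $N(\alpha)$ is the smallest effective $\mathbb R$-divisor $N$ for which $\alpha-N$ is movable. Hence $P$ is increasing, and $P(\alpha-N)=P(\alpha)$ for $0\leq N\leq N(\alpha)$. Inequalities between divisors are meant coefficientwise.
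\item If $\alpha$ is big, $N(\alpha)$ is the divisorial part of a current with minimal singularities. Both $|\alpha|$ and $\pp{\alpha}$ depend only on $P(\alpha)$.
\item $\cM$ consists of the big classes whose non-K\"ahler locus contains no divisor.
\end{itemize}
In particular, allowing all big $\gamma$ in the definition of $F$ does not change its value.

\begin{lem}\label{demailly}
Let $\gamma\in\cM$ and $\eps>0$. On every sufficiently high model there is an exceptional divisor $N$ with $0\leq N\leq N(\pi^*\gamma)$ such that $\pi^*(\gamma+\eps\omega)-N$ is nef.
\end{lem}

\begin{proof}
Let $T\in\gamma$ have minimal singularities. Demailly's regularization \cite{Dem92} gives a positive current $T'\in\gamma+\eps\omega$ with analytic singularities which is less singular than $T$. On a model resolving these singularities, $\pi^*T'$ is the sum of a divisor $N$ and a positive current with bounded potentials. The class of the latter is nef. As $\pi^*T$ has minimal singularities, $N\leq N(\pi^*\gamma)$. This divisor is exceptional because $N(\gamma)=0$.
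\end{proof}

\subsection{Positive product}
The next statement is contained in \cite[Corollaries 1.2--1.4]{Tos26}. Its last part also rests on \cite{WN21,Vu23}.

\begin{thrm}\label{tosatti}
On a compact K\"ahler manifold the following hold.
\begin{enumerate}
\item The volume is $C^1$ on the big cone, with differential $n\pp{\gamma}$ at $\gamma$.
\item Every class in $\cB$ contains a smooth closed strictly positive form.
\item For $\gamma$ big and $D$ a prime divisor, $\pp{\gamma}\cdot D$ is the restricted volume of $\gamma$ along $D$. It vanishes exactly when $D$ lies in the non-K\"ahler locus of $\gamma$.
\end{enumerate}
\end{thrm}

By (1), $\pp{\gamma}\succeq0$ and $\pp{\gamma}\cdot\gamma=|\gamma|$. By (1) and (3), $\pp{(\pi^*\gamma)}=\pi^*\pp{\gamma}$ on any model.

Let $D$ be a prime divisor or a movable class, and put
\[
\phi_D(\gamma)=(\pp{\gamma}\cdot D)^{1/(n-1)} .
\]
If $D$ is movable, let $U_D$ be the big cone. If $D$ is a prime divisor, let $U_D$ be the open convex cone of big classes whose non-K\"ahler locus does not contain $D$. In both cases $\cM\subset U_D$.

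\begin{lem}\label{mono}
Let $\gamma$ be big and let $R$ be psef.
\begin{enumerate}
\item The function $\phi_D$ is concave on $U_D$.
\item If $R$ is movable, then $\pp{\gamma}\preceq\pp{(\gamma+R)}$.
\item If $0\preceq C\preceq\pp{\gamma}$ and $C\cdot R=0$, then $C\preceq\pp{(\gamma+R)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be prime. The restricted volume is the supremum of $b^{n-1}\cdot\widetilde D$ over the decompositions $\pi^*\gamma=b+N$ on models, where $b$ is nef and $N\geq0$ does not contain the strict transform $\widetilde D$. Two such decompositions can be added on a common model, so (1) follows from (\textbf{BM}) on $\widetilde D$. Let $D$ be movable. After approximating and passing to a model, we may assume that $D$ is K\"ahler. Then $\pp{\gamma}\cdot D$ is the supremum of $b^{n-1}\cdot\pi^*D$ over nef classes $b\leq\pi^*\gamma$, and the same argument applies.

Suppose now that $D$ is not a component of $N(R)$. If $\gamma\in U_D$, the decomposition
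\[
\gamma+tR=(\gamma-\eps\omega)+(tP(R)+\eps\omega)+tN(R)
\]
shows that $\gamma+tR\in U_D$ for all $t\geq0$. A nonnegative concave function on a half-line is nondecreasing, so $\phi_D(\gamma+R)\geq\phi_D(\gamma)$. If $\gamma\notin U_D$, this holds because $\phi_D(\gamma)=0$. Prime divisors and movable classes generate the psef cone, which gives (2). It also gives (3), since there $C$ vanishes on each component of $N(R)$.
\end{proof}

A class $\gamma\in\cM$ is the sum of $\eps\omega$ and a movable class. So (2) shows that $\pp{\gamma}\in\cB$.

\subsection{A rough bound on curve classes}
By (\textbf{HIT}), a K\"ahler class $a$ defines a Euclidean norm
\[
\|\eta\|_a^2=\frac{2(a^{n-1}\cdot\eta)^2}{a^n}-a^{n-2}\cdot\eta^2
\]
on $H^{1,1}$. In a suitable orthonormal basis, the form $a^{n-2}\cdot\eta\cdot\eta'$ has matrix $\operatorname{diag}(1,-1,\dots,-1)$.

We need the following special case of \cite[Theorem 1.10]{FM23}.

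\begin{thrm}[Fang--Ma]\label{fangma}
Let $a$ be a K\"ahler class and $\Omega$ a smooth closed strictly positive $(n-1,n-1)$-form. Let $\Phi$ be a positive volume form with $a^n=a\cdot[\Omega]+\int\Phi$. Assume that $(na^{n-1}-[\Omega])\cdot D>0$ for every prime divisor $D$. Then some K\"ahler form $\widehat a\in a$ solves $\widehat a^{\,n}=\widehat a\wedge\Omega+\Phi$.
\end{thrm}

\begin{lem}\label{trace}
If $a$ is K\"ahler and $0\preceq C\preceq a^{n-1}$, then $|C\cdot\eta|\leq n\sqrt{C\cdot a}\,\|\eta\|_a$ for all $\eta\in H^{1,1}$.
\end{lem}

\begin{proof}
It suffices to treat $(1-2\eps)C+\eps a^{n-1}$ in place of $C$. Theorems \ref{tosatti} and \ref{fangma} then give a positive form $\Omega\in C$ and a K\"ahler form $\widehat a\in a$ with $\widehat a\wedge\Omega\leq\widehat a^{\,n}$. Write $\eta=xa+\eta_0$ with $a^{n-1}\cdot\eta_0=0$. The harmonic representative $\theta$ of $\eta_0$ is trace-free. If $|\theta|^2$ is the sum of the squares of its eigenvalues, then $\int|\theta|^2\widehat a^{\,n}=n(n-1)\|\eta_0\|_a^2$. By Cauchy--Schwarz,
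\[
|C\cdot\eta_0|\leq\int|\theta|\,\widehat a\wedge\Omega\leq\sqrt{n(n-1)\,C\cdot a}\;\|\eta_0\|_a .
\]
Also $|C\cdot xa|\leq\sqrt{C\cdot a}\,\|xa\|_a$. The lemma follows since $1+n(n-1)\leq n^2$.
\end{proof}

\section{Hodge--Riemann relations on the movable cone}\label{secHR}

In this section $n\geq3$. Call $\gamma\in\cM$ \emph{regular} if the map $\gamma\mapsto\pp{\gamma}$ is differentiable at $\gamma$, and write its differential as $(n-1)Q_\gamma$. The map is locally Lipschitz, because the functions $\phi_\omega$ are concave. So almost every class is regular, and $Q_\gamma$ is locally bounded. When $Q_\gamma$ is invertible we put $M_\gamma=Q_\gamma^{-1}$. We view $Q_\gamma$ and $M_\gamma$ both as linear maps and as bilinear forms. For a K\"ahler class $a$, the map $Q_a$ is multiplication by $a^{n-2}$.

Given a curve class $C$ and a number $\lambda>0$, consider the $1$-homogeneous function
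\[
\Theta(\gamma)=\big(\lambda(C\cdot\gamma)^{2-n}-M_\gamma(C,C)\big)^{-\frac1{n-2}}
\]
on the convex cone
\[
U=\{\gamma\in\cM:\ C\cdot\gamma>0,\ \lambda|\gamma|>(C\cdot\gamma)^n\}.
\]
When $Q_\gamma$ has Lorentzian signature, the identity $Q_\gamma\gamma=\pp{\gamma}$ gives
\begin{equation}\label{Mupper}
M_\gamma(C,C)\leq(C\cdot\gamma)^2/|\gamma| ,
\end{equation}
so $\Theta(\gamma)$ is defined and positive. Our aim is to prove that $\Theta$ is concave on $U$.

\subsection{K\"ahler classes}

\begin{lem}\label{kahler}
\begin{enumerate}
\item $\Theta$ is concave on the set of K\"ahler classes in $U$.
\item Let $a$ and $a+E$ be K\"ahler, where $E$ is an effective divisor and $C$ vanishes on each component of $E$. Then $M_{a+E}(C,C)\geq M_a(C,C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a$ move with constant velocity $\eta$. Put $\xi=M_aC$ and $m=C\cdot\xi$, and write $\dot\xi=(n-2)\zeta$. Differentiating $a^{n-2}\xi=C$ shows that $\chi=\eta\xi+a\zeta$ satisfies $a^{n-3}\chi=0$. Hence
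\begin{equation}\label{mdot}
\dot m=(n-2)a^{n-2}\xi\zeta=-(n-2)a^{n-3}\eta\xi^2 .
\end{equation}
For (2), take $\eta=E$. Each component $D$ of $E$ has $a^{n-2}\xi\cdot D=0$. The Hodge index inequality on a resolution of $D$ gives $a^{n-3}\xi^2\cdot D\leq0$, so $\dot m\geq0$.

For (1), homogeneity allows us to assume $C\cdot a=1$ and $C\cdot\eta=0$. We have $a^{n-3}\eta\xi\zeta=-a^{n-2}\zeta^2$. If $n\geq4$, we also have $a^{n-4}\eta^2\xi^2=a^{n-4}\chi^2+a^{n-2}\zeta^2$. Differentiating \eqref{mdot} and using (\textbf{HR}) gives
\begin{align*}
\frac{\ddot m}{n-2}&=-(n-3)a^{n-4}\eta^2\xi^2-2(n-2)a^{n-3}\eta\xi\zeta\\
&=(n-1)a^{n-2}\zeta^2-(n-3)a^{n-4}\chi^2\ \leq\ (n-1)a^{n-2}\zeta^2 .
\end{align*}
The terms with a factor $n-3$ are absent when $n=3$. The class $\zeta$ is primitive, as $a^{n-1}\zeta=-C\cdot\eta=0$. So is $\xi-a/a^n$. By \eqref{mdot} and Cauchy--Schwarz,
\[
\dot m^2\leq(n-2)^2\Big(\frac1{a^n}-m\Big)(-a^{n-2}\zeta^2)\leq\frac{n-2}{n-1}(\lambda-m)(-\ddot m).
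\]
This is the concavity of $(\lambda-m)^{-1/(n-2)}$.
\end{proof}

\subsection{Approximation on models}

\begin{defn}
A sequence of K\"ahler classes $a_j$ on models $\pi_j:Y_j\to X$ is \emph{adapted} to $\gamma\in\cM$ if $\pi_{j*}a_j\to\gamma$ and $\pi_j^*\pp{\gamma}\preceq a_j^{n-1}$.
\end{defn}

\begin{prop}\label{approx}
Let $(a_j)$ be adapted to a regular class $\gamma$. Then $Q_\gamma$ is nondegenerate of Lorentzian signature, and for every curve class $C$ on $X$,
\[
M_{a_j}(\pi_j^*C,\pi_j^*C)\longrightarrow M_\gamma(C,C).
\]
\end{prop}

\begin{proof}
We drop the index from $a_j$ and $\pi_j$. Write $q=Q_a$, $\|\cdot\|=\|\cdot\|_a$, $\Gamma=\pp{\gamma}$ and $S=a^{n-1}-\pi^*\Gamma$.

\smallskip\noindent\textbf{Step 1: $q$ is negative on exceptional classes.}
We have $0\preceq S\preceq a^{n-1}$ and
\[
0\leq S\cdot a=a^n-\Gamma\cdot\pi_*a\leq|\pi_*a|-\Gamma\cdot\pi_*a\longrightarrow0 .
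\]
Thus $a^n\to|\gamma|$, and Lemma \ref{trace} provides $\eps_j\to0$ with
\begin{equation}\label{Ssmall}
|S\cdot\eta|\leq\eps_j\|\eta\|\qquad\text{for all }\eta\in H^{1,1}(Y_j).
\end{equation}
If $E\in\ker\pi_*$, then $a^{n-1}\cdot E=S\cdot E$. Hence $-q(E,E)\geq\frac12\|E\|^2$ for all such $E$, once $j$ is large.

\smallskip\noindent\textbf{Step 2: descent to $X$.}
By Step 1, each $\xi\in H^{1,1}(X)$ has a unique lift $h\xi=\pi^*\xi+E$, with $E\in\ker\pi_*$, which is $q$-orthogonal to $\ker\pi_*$. From $\frac12\|E\|^2\leq q(E,\pi^*\xi)$ we get $\|h\xi\|\leq3\|\pi^*\xi\|$. For a K\"ahler class $\omega$,
\[
\|\pi^*\omega\|\leq\sqrt{2/a^n}\;a^{n-1}\cdot\pi^*\omega\leq\sqrt{2/a^n}\,\big(\Gamma\cdot\omega+\eps_j\|\pi^*\omega\|\big).
\]
So $\|h\xi\|$ is bounded in $j$ for each $\xi$, and the forms $Q_j(\xi,\xi')=q(h\xi,h\xi')$ are bounded.

We have $q(h\xi,\eta)=Q_j(\xi,\pi_*\eta)$ for all $\eta$. Therefore $Q_j$ is invertible, with inverse $\pi_*M_a\pi^*$. These inverses are bounded too. Indeed, the classes $C$ with $0\preceq C\preceq\Gamma$ span $H^{n-1,n-1}(X)$, and for them Lemma \ref{trace} gives $\|M_a\pi^*C\|\leq n\sqrt{a^n}$. Finally, by \eqref{Ssmall},
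\[
Q_j(\pi_*a,\xi)=a^{n-1}\cdot h\xi=\Gamma\cdot\xi+S\cdot h\xi\longrightarrow\Gamma\cdot\xi .
\]
Let $Q$ be a subsequential limit of the $Q_j$. It is nondegenerate, has at most one positive eigenvalue, and satisfies $Q\gamma=\Gamma$. So it is Lorentzian. It remains to show that $Q=Q_\gamma$.

\smallskip\noindent\textbf{Step 3: identification of the limit.}
Let $\beta\in\cM$ and $P=P(\pi^*\beta)$. The class $E=h\beta-P$ is exceptional. Write $E=E_+-E_-$ with $E_\pm$ effective and without common component. Since $P$ is movable,
\[
q(E_-,E_-)=q(E_+,E_-)+q(P,E_-)\geq0 .
\]
As in Zariski's negativity lemma, Step 1 forces $E_-=0$. Hence, for every K\"ahler class $\omega$,
\begin{align*}
Q_j(\beta,\omega)\geq a^{n-2}\cdot P\cdot\pi^*\omega
&\geq(a^{n-1}\cdot\pi^*\omega)^{\frac{n-2}{n-1}}(\pp{P}\cdot\pi^*\omega)^{\frac1{n-1}}\\
&\geq\phi_\omega(\gamma)^{n-2}\phi_\omega(\beta).
\end{align*}
The second inequality is the Khovanskii--Teissier inequality, applied to nef classes below the pullback of $P$ on higher models. In the limit, $Q(\beta,\omega)\geq\phi_\omega(\gamma)^{n-2}\phi_\omega(\beta)$ on $\cM$, with equality at $\beta=\gamma$. So the two sides have the same differential at $\gamma$. This says $Q(-,\omega)=Q_\gamma(-,\omega)$, and K\"ahler classes span $H^{1,1}(X)$.
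\end{proof}

\subsection{Movable classes}

\begin{prop}\label{concave}
Every $\gamma\in\cM$ is regular and $Q_\gamma$ is Lorentzian. The function $\Theta$ is concave on $U$ for all $C$ and $\lambda$. Moreover, $Q$ and $M$ are locally Lipschitz and have second order Taylor expansions almost everywhere.
\end{prop}

\begin{proof}
Let $\gamma_1,\gamma_2$ and $\gamma_3=\gamma_1+\gamma_2$ be regular, and let $\eps>0$. Lemma \ref{demailly} gives, on one model, nef classes
\[
\pi^*(\gamma_i+\eps\omega)-N_i\quad(i=1,2),\qquad\pi^*(\gamma_3+4\eps\omega)-N_3,
\]
with $0\leq N_i\leq N(\pi^*\gamma_i)$ for $i=1,2$ and $0\leq N_3\leq N(\pi^*(\gamma_3+2\eps\omega))$. By minimality of the negative part, $N_3\leq N_1+N_2$ and $N_3\leq N(\pi^*\gamma_3)$. Choose a K\"ahler class $A$ on the model, so small that $\pi_*A\to0$ as $\eps\to0$. Set
\[
a_i=\pi^*(\gamma_i+2\eps\omega)-N_i+A\quad(i=1,2),\qquad a_3=\pi^*(\gamma_3+4\eps\omega)-N_3+2A .
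\]
Each $a_i$ is K\"ahler and is the sum of $\pi^*\gamma_i-N_i$ and a nef class. By Lemma \ref{mono}(2), the $a_i$ are adapted to $\gamma_i$ as $\eps\to0$. Taking $\gamma_1=\gamma_2$, we see that Proposition \ref{approx} applies to every regular class.

Assume now that $\gamma_1,\gamma_2\in U$. The difference $a_3-a_1-a_2=N_1+N_2-N_3$ is effective and exceptional. For small $\eps$, Lemma \ref{kahler} with the curve class $\pi^*C$ gives
\[
\Theta(a_3)\geq\Theta(a_1+a_2)\geq\Theta(a_1)+\Theta(a_2).
\]
By Proposition \ref{approx}, $\Theta(\gamma_1+\gamma_2)\geq\Theta(\gamma_1)+\Theta(\gamma_2)$.

So for each $\eta$, the inequality $\Theta(\gamma+\eta)+\Theta(\gamma-\eta)\leq2\Theta(\gamma)$ holds for almost every $\gamma$ with $\gamma\pm\eta\in U$. By \eqref{Mupper}, $\Theta$ is locally bounded. Its mollifications are concave, so it agrees almost everywhere with a positive concave function.

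Consequently, near any point where $C\cdot\gamma>0$, the function $M_\gamma(C,C)$ agrees almost everywhere with a semiconcave function, that is, the sum of a smooth function and a concave one. By polarization, $M$ agrees almost everywhere with a locally Lipschitz map. This map is invertible at every point, because $Q$ is locally bounded. Thus the Lipschitz map $\gamma\mapsto\pp{\gamma}$ has a locally Lipschitz weak derivative, and all classes are regular. The last assertion is Alexandrov's theorem.
\end{proof}

\subsection{The dual volume}
Following \cite{LX19}, define for $\Gamma\in\cB$
\[
\Psi(\Gamma)=\inf_{\beta\text{ big}}\frac{\Gamma\cdot\beta}{|\beta|^{1/n}} .
\]

\begin{lem}\label{dual}
The map $\gamma\mapsto\Gamma=\pp{\gamma}$ is a diffeomorphism $\cM\to\cB$, locally of class $C^{1,1}$. In these coordinates,
\[
\Psi(\Gamma)=|\gamma|^{\frac{n-1}n},\qquad d|\gamma|=\frac{n}{n-1}\,\gamma\cdot d\Gamma .
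\]
In particular $\Psi$ is $C^2$.
\end{lem}

\begin{proof}
Since $\Gamma\in\cB$, the infimum is attained at some big class $\gamma$. Theorem \ref{tosatti}(1) gives $\Gamma=\pp{\gamma}$ after rescaling, and Theorem \ref{tosatti}(3) gives $\gamma\in\cM$. Conversely, every preimage of $\Gamma$ is a minimizer by (\textbf{KT}). As $Q$ is Lorentzian, $|\cdot|^{1/n}$ is strictly concave on $\cM$ transversally to rays. So the preimage is unique. The rest follows from Proposition \ref{concave} and the identity $M_\gamma\Gamma=\gamma$.
\end{proof}

\section{An effective Hodge index theorem}\label{seceff}

Put
\[
\kappa=\frac{\cot^2(\pi/2n)}{4(n-1)},\qquad\text{so that}\quad c_n=2n\sqrt{2\kappa}.
\]
The main result of this section bounds the curvature of $\Psi$.

\begin{thrm}\label{schwarz}
Let $n\geq3$, $\Gamma\in\cB$ and $0\preceq C\preceq\Gamma$. Then
\[
-d^2\Psi_\Gamma(C,C)\leq\kappa\,\Psi(\Gamma).
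\]
\end{thrm}

\subsection{Reduction to a segment}
We may assume $h^{1,1}\geq2$, since otherwise $\Psi$ is linear. It suffices to prove
\begin{equation}\label{goal}
-\frac{d^2}{dt^2}\Psi(\Gamma_t)\leq\frac{\kappa\,\Psi(\Gamma_t)}{t^2(1-t)^2}\qquad(0<t<1)
\end{equation}
for segments $\Gamma_t=(1-t)\Gamma_0+t\Gamma_1$ with $\Gamma_0,\Gamma_1,\Gamma_1-\Gamma_0\in\cB$. Indeed, by continuity we may assume that $C$ and $\Gamma-C$ lie in $\cB$. Take $t$ small, $\Gamma_1=C/t$ and $\Gamma_0=(\Gamma-C)/(1-t)$. Then $\Gamma_t=\Gamma$ and $t(1-t)(\Gamma_1-\Gamma_0)=C-t\Gamma$, while $\Gamma$ lies in the kernel of $d^2\Psi_\Gamma$.

Write $\Gamma_t=\pp{\gamma_t}$ with $\gamma_t\in\cM$. By continuity and Fubini's theorem, we may assume that $\Gamma_0,\Gamma_1$ are linearly independent, and that $M$ has a second order expansion at $\gamma_t$ for almost every $t$. Dots denote $t$-derivatives. Set
\[
L=\frac{\Gamma_1-\Gamma_0}{n-1},\qquad\xi=\dot\gamma=M_\gamma L,\qquad\varphi(\gamma)=M_\gamma(L,L).
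\]
The Gram matrix of $(\gamma,\xi)$ for $Q_\gamma$ has the entries
\[
m_0=|\gamma|,\qquad m_1=L\cdot\gamma>0,\qquad m_2=\varphi(\gamma).
\]
As $Q_\gamma$ is Lorentzian, $\Delta=m_1^2-m_0m_2$ is positive.

The function $m_2$ is semiconcave in $t$, because $\varphi$ is semiconcave and $\gamma_t$ is $C^{1,1}$. So there is a function $m_3$ of bounded variation with
\[
\dot m_0=nm_1,\qquad\dot m_1=m_2,\qquad\dot m_2=-(n-2)m_3 .
\]
Define a parameter $s$ by $\dot s=\sqrt\Delta/m_0$. It is the arc length for the Hodge metric on classes of volume one. From $\Psi=m_0^{(n-1)/n}$ we get
\begin{equation}\label{psidd}
-\ddot\Psi=(n-1)\dot s^2\,\Psi .
\end{equation}

\subsection{A differential inequality}

\begin{lem}\label{fourth}
Let $Z=-(m_2^3-2m_1m_2m_3+m_0m_3^2)/\Delta$. Then $\dot m_3\geq-(2n-3)Z$ as measures.
\end{lem}

\begin{proof}
The singular part of $\ddot m_2$ is nonpositive. So we may work at a time where $M$ has a second order expansion. There
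\[
\ddot m_2=d\varphi(\ddot\gamma)+d^2\varphi(\xi,\xi).
\]
Homogeneity gives $d\varphi(\gamma)=-(n-2)m_2$ and $d^2\varphi(\gamma,-)=-(n-1)d\varphi$. Also $d\varphi(\xi)=-(n-2)m_3$.

The tensor $dQ$ is a multiple of the third differential of the volume, so it is symmetric. Differentiating $Q\xi=L$ gives, for all $\eta$,
\[
Q(\ddot\gamma,\eta)=-dQ(\xi,\xi,\eta)=d\varphi(\eta).
\]
Hence the projection of $\ddot\gamma$ to the plane spanned by $\gamma,\xi$ has square $(n-2)^2Z$. The orthogonal complement of this plane is negative definite, so
\[
d\varphi(\ddot\gamma)=Q(\ddot\gamma,\ddot\gamma)\leq(n-2)^2Z .
\]

Next write $\xi=\eta+r\gamma$ with $r=m_2/m_1$. Then $L\cdot\eta=0$ and $d\varphi(\eta)=-(n-2)(m_3-rm_2)$. Apply the concavity of $\Theta$, with $C=L$, in the direction $\eta$. Letting $\lambda$ decrease to $m_1^n/m_0$, we obtain
\[
d^2\varphi(\eta,\eta)\leq-\frac{n-1}{n-2}\,\frac{m_0}{\Delta}\,d\varphi(\eta)^2 .
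\]
It follows that
\[
\frac{d^2\varphi(\xi,\xi)}{(n-1)(n-2)}\leq-\frac{m_0(m_3-rm_2)^2}{\Delta}+2r(m_3-rm_2)+r^2m_2=Z .
\]
The two bounds add up to $\ddot m_2\leq(n-2)(2n-3)Z$.
\end{proof}

In the parameter $s$ this inequality becomes linear. Primes denote $s$-derivatives.

\begin{lem}\label{linear}
Let $\rho=\Psi^2\dot s$ and $w=\rho^{-n/(n-2)}$. Then $w''\leq n^2w$ as measures.
\end{lem}

\begin{proof}
Put $I=m_0m_3-m_1m_2$ and $J=m_0I+2m_1\Delta$. Both are affine in $m_3$ with Lipschitz coefficients, so the Leibniz rule applies. Expanding, we find
\[
\dot\Delta=(n-2)I,\qquad-m_0Z=\frac{I^2}\Delta-m_2^2,\qquad m_0(m_1m_3-m_2^2)=m_1I+m_2\Delta .
\]
Since $\dot I=m_0\dot m_3+(2n-2)m_1m_3-m_2^2$, Lemma \ref{fourth} gives
\[
m_0\dot I\geq(2n-3)\frac{m_0I^2}\Delta+(2n-2)(m_1I+m_2\Delta).
\]
Since $\dot J=m_0\dot I+(3n-4)m_1I+2m_2\Delta$, we deduce
\[
\dot J-\frac{3J\dot\Delta}{2\Delta}\geq\frac{nm_0I^2}{2\Delta}+2nm_1I+2nm_2\Delta=\frac{n(J^2-4\Delta^3)}{2m_0\Delta}.
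\]
For $p=-J/(2\Delta^{3/2})$ this reads $p'\leq n(1-p^2)$. On the other hand $\rho=m_0^{(n-2)/n}\sqrt\Delta$, so
\[
\frac{\dot\rho}\rho=\frac{(n-2)J}{2m_0\Delta}=-(n-2)p\,\dot s .
\]
Thus $w'=npw$ and $w''=(np'+n^2p^2)w\leq n^2w$.
\end{proof}

\subsection{Comparison with the model}
The model enters through the function
\[
H(\vartheta)=\frac{\sin(\vartheta/n)}{\sin((n-1)\vartheta/n)}\quad(0<\vartheta\leq\pi),\qquad H(0)=\frac1{n-1}.
\]

\begin{lem}\label{model}
We have $H(\vartheta)H(\pi-\vartheta)\geq\tan^2(\pi/2n)$ and
\[
-n\sin\vartheta\,\frac{dH}{d\vartheta}=(n-1)H^2+(n-2)H\cos\vartheta-1 .
\]
\end{lem}

\begin{proof}
Put $x=\vartheta/n$ and $y=(n-1)x$. Then
\[
n^2\frac{d^2\log H}{d\vartheta^2}=\frac{(n-1)^2}{\sin^2y}-\frac1{\sin^2x}\geq0,
\]
and $H(\pi/2)=\tan(\pi/2n)$. This proves the inequality. The left side of the identity equals $\sin\vartheta\,((n-1)\sin x\cos y-\cos x\sin y)/\sin^2y$. Now substitute $\sin\vartheta\cos y=\sin x+\cos\vartheta\sin y$ and $\sin\vartheta\cos x=\sin y+\cos\vartheta\sin x$.
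\end{proof}

\begin{proof}[Proof of Theorem \ref{schwarz}]
By continuity, it is enough to prove \eqref{goal} at a time where $w'$ is continuous. Put the origin of $s$ there, so that the segment becomes a compact interval $[s_-,s_+]$. Rescale $\rho$ by a constant so that $\rho(0)=w(0)=1$, and write $w'(0)=np_0$. Define
\[
\overline w=\begin{cases}\cosh ns+p_0\sinh ns&\text{if }|p_0|<1,\\ e^{np_0s}&\text{if }|p_0|\geq1.\end{cases}
\]
The difference $u=\overline w-w$ satisfies $u''-n^2u\geq0$ and $u(0)=u'(0)=0$. Variation of constants gives $u\geq0$. Hence
\[
\rho\geq\overline\rho:=\overline w^{\,-(n-2)/n}.
\]

Let $\overline p=\overline w'/(n\overline w)$. We choose a positive solution $r$ of
\[
r'=(n-1)r^2+(n-2)\overline p\,r-1 .
\]
If $|p_0|<1$, then $\overline p=\cos\vartheta$ with $0<\vartheta<\pi$ and $\vartheta'=-n\sin\vartheta$. By Lemma \ref{model} we can take $r=H(\vartheta)$. If $|p_0|\geq1$, then $\overline p=p_0$ and we take the positive constant solution. In both cases $(\overline\rho r)'=\overline\rho\,((n-1)r^2-1)$.

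Put $y_+=(1-t)/\Psi$ and $y_-=t/\Psi$. By \eqref{psidd}, both solve $(\rho y')'=(n-1)\rho y$. The function $y=y_+$ vanishes at $s_+$. Two integrations by parts give
\begin{align*}
-y(0)y'(0)&=\int_0^{s_+}\rho\,\big(y'^2+(n-1)y^2\big)\,ds
\geq\int_0^{s_+}\overline\rho\,\big(y'^2+(n-1)y^2\big)\,ds\\
&=\int_0^{s_+}\overline\rho\,\big(y'+(n-1)ry\big)^2ds+(n-1)r(0)y(0)^2 .
\end{align*}
So $-y_+'/y_+\geq(n-1)r_+$ at $s=0$, where $r_+=r(0)$. Reversing $s$ gives $y_-'/y_-\geq(n-1)r_-$, where $r_-$ is defined in the same way from $-p_0$.

If $|p_0|<1$, then $r_+r_-=H(\vartheta(0))H(\pi-\vartheta(0))$. Otherwise $r_+r_-=1/(n-1)=H(0)H(\pi)$. In either case $r_++r_-\geq2\tan(\pi/2n)$ by Lemma \ref{model}. Therefore
\[
\frac1{t(1-t)\dot s}=\frac{y_-'}{y_-}-\frac{y_+'}{y_+}\geq2(n-1)\tan\frac\pi{2n}.
\]
In view of \eqref{psidd}, this is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
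If $n=2$, take $\xi_\pm=\frac12(\sqrt{-\xi^2}\,a\pm\xi)$. These classes lie in the closed positive cone of the intersection form, so they are psef.

Let $n\geq3$. Let $\xi_+$ minimize $a^{n-1}\cdot\xi_+$ subject to $\xi_+\geq0$ and $\xi_+\geq\xi$. Lagrange multipliers give $a^{n-1}=C+C'$ with $C,C'\succeq0$ and $C\cdot(\xi_+-\xi)=C'\cdot\xi_+=0$. Thus $a^{n-1}\cdot\xi_+=C\cdot\xi$. The class $\eta=M_aC-(C\cdot a)a$ is primitive. The computation \eqref{psidd} in the direction $C$, together with Theorem \ref{schwarz}, gives
\[
-a^{n-2}\eta^2=(C\cdot a)^2-M_a(C,C)=-(n-1)\,d^2\Psi(C,C)\leq\tfrac14\cot^2\tfrac\pi{2n}.
\]
Since $C\cdot\xi=a^{n-2}\eta\xi$, the theorem follows from Cauchy--Schwarz.
\end{proof}

\section{FMP type estimates}\label{secFMP}

\subsection{Integrating the curvature bound}
The next estimate will be applied to the Lagrange multipliers of the problem defining $F$. The factor $|\gamma|$ in it is what allows us to keep the exact constant.

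\begin{prop}\label{finite}
Let $n\geq3$. Let $\gamma,\delta,\mu$ be big classes with $\gamma\leq\delta$ and $|\delta|=|\mu|=1$. Assume that $0\preceq C\preceq\pp{\gamma}$ and $C\cdot(\delta-\gamma)=0$. Then, with $k=K(\delta,\mu)$,
\[
C\cdot(\mu-\delta)\leq k+\sqrt{2\kappa|\gamma|k}.
\]
\end{prop}

\begin{proof}
By Theorem \ref{tosatti}(3), $C\cdot N(\gamma)=0$. So $C$ takes the same value on the three classes $P(\gamma)\leq P(\delta)\leq\delta$. We may therefore assume that $\gamma$ and $\delta$ are movable.

Fix $\eps>0$ and $0<s<1$. Put $R=\delta-\gamma$ and $\gamma_r=\gamma+\eps\omega+rR\in\cM$ for $0\leq r\leq1$. By Lemma \ref{mono}, $C\preceq\pp{\gamma_r}$. So Lemma \ref{dual} gives classes $\beta_r\in\cM$ with
\[
\pp{\beta_r}=\pp{\gamma_r}-sC,\qquad\frac d{dr}\big(|\beta_r|-|\gamma_r|\big)=nQ_{\gamma_r}(R,\beta_r-\gamma_r).
\]
Let $D$ be $P(R)$ or a component of $N(R)$. Then $C\cdot D=0$, so $\phi_D(\beta_r)=\phi_D(\gamma_r)$. Concavity of $\phi_D$ yields $Q_{\gamma_r}(D,\beta_r-\gamma_r)\geq0$. Summing over $D$ and integrating in $r$, we get
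\begin{equation}\label{transfer}
|\beta_1|\geq|\gamma_1|-|\gamma_0|+|\beta_0| .
\end{equation}

Let $\psi(x)=\Psi(\pp{\gamma_0}-xC)$ for $0\leq x<1$. Theorem \ref{schwarz}, applied to the class $(1-x)C$, gives $-(1-x)^2\psi''(x)\leq\kappa\psi(x)\leq\kappa\psi(0)$. Integrate twice and use $-\log(1-s)-s\leq s^2/(2(1-s))$. The result is
\[
\Big(\frac{|\beta_0|}{|\gamma_0|}\Big)^{\frac{n-1}n}=\frac{\psi(s)}{\psi(0)}\geq1-s\,\frac{C\cdot\gamma_0}{|\gamma_0|}-\frac{\kappa s^2}{2(1-s)} .
\]
Put $\tau=|\gamma_0|/|\gamma_1|\leq1$. By \eqref{transfer} and the concavity of $x^{(n-1)/n}$,
\[
\Big(\frac{|\beta_1|}{|\gamma_1|}\Big)^{\frac{n-1}n}\geq1-\tau+\tau\Big(\frac{|\beta_0|}{|\gamma_0|}\Big)^{\frac{n-1}n}\geq1-s\,\frac{C\cdot\gamma_0}{|\gamma_1|}-\frac{\kappa\tau s^2}{2(1-s)} .
\]
By (\textbf{KT}), $|\beta_1|^{(n-1)/n}\leq(\pp{\gamma_1}-sC)\cdot\mu$. Letting $\eps\to0$, we obtain
\[
C\cdot(\mu-\delta)\leq\frac ks+\frac{\kappa|\gamma|s}{2(1-s)}=k+k\,\frac{1-s}s+\frac{\kappa|\gamma|}2\,\frac s{1-s}.
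\]
Taking the infimum over $s$ gives the claim.
\end{proof}

\subsection{An estimate for three classes}

\begin{thrm}\label{three}
For all big classes $\alpha_1,\alpha_2,\mu$,
\[
F(\alpha_1,\alpha_2)\leq\frac{c_n}2\Big(\sqrt{K(\mu,\alpha_1)}+\sqrt{K(\mu,\alpha_2)}\Big).
\]
\end{thrm}

\begin{proof}
Normalize the three volumes to be $1$.

\smallskip\noindent\textbf{Case $n\geq3$.}
For $0\leq u\leq1$ and $i=1,2$, put
\[
f_i=|(1-u)\mu+u\alpha_i|^{1/n}\geq1,\qquad\delta_i=\frac{(1-u)\mu+u\alpha_i}{f_i},\qquad k_i=K(\delta_i,\mu).
\]
Dots now denote $u$-derivatives. By Theorem \ref{tosatti}(1), $1+k_i=f_i-u\dot f_i$. Hence
\begin{equation}\label{path}
\dot\delta_i=\frac{(1+k_i)\delta_i-\mu}{uf_i},\qquad
\int_0^1\frac{k_i}{u^2}\,du=\Big[\frac{1-f_i}u\Big]_{0}^1=K(\mu,\alpha_i).
\end{equation}

Let $V(\delta_1,\delta_2)=\max\{|\gamma|:\gamma\leq\delta_1,\ \gamma\leq\delta_2\}$. By (\textbf{BM}), $V^{1/n}$ is concave on pairs of big classes. So $G(u)=1-V(\delta_1(u),\delta_2(u))$ is Lipschitz. It takes values in $[0,1)$, with $G(0)=0$ and $G(1)=F(\alpha_1,\alpha_2)$.

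Fix $u$ at which $G$ is differentiable, and let $\gamma$ attain the maximum. The interiors of the two constraint sets meet, so there are Lagrange multipliers:
\[
\pp{\gamma}=C_1+C_2,\qquad C_i\succeq0,\qquad C_i\cdot(\delta_i-\gamma)=0 .
\]
For any big classes $\delta_1',\delta_2'$, the inequality (\textbf{KT}) gives
\[
|\gamma|^{\frac{n-1}n}\,V(\delta_1',\delta_2')^{\frac1n}\leq C_1\cdot\delta_1'+C_2\cdot\delta_2',
\]
with equality at $(\delta_1,\delta_2)$. It follows that $\dot G=-n\sum_iC_i\cdot\dot\delta_i$. By \eqref{path} and Proposition \ref{finite},
\[
\dot G\leq\frac nu\sum_{i=1}^2\Big(k_i+\sqrt{2\kappa(1-G)k_i}\Big).
\]

Set $e=n\sqrt{2\kappa}\,(\sqrt{k_1}+\sqrt{k_2})/u$. We have $n\kappa\geq1$: the value is $9/8$ for $n=3$, and $\cot^2(\pi/2n)>4$ for $n\geq4$. Thus $\dot G\leq\frac u2e^2+e\sqrt{1-G}$, and
\[
\frac d{du}\Big(\frac{G^2}u\Big)\leq Ge^2+2e\sqrt{1-G}\,\frac Gu-\frac{G^2}{u^2}\leq Ge^2+(1-G)e^2=e^2 .
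\]
Since $G(u)=O(u)$, we conclude that $G(1)\leq\|e\|_{L^2(0,1)}$. The triangle inequality in $L^2$ and \eqref{path} complete this case.

\smallskip\noindent\textbf{Case $n=2$.}
Passing to positive parts does not decrease the left side and does not increase the right side. So we may assume that the three classes are nef. They are then points of the hyperbolic space defined by the intersection form, in which $\cosh d(\alpha,\beta)=\alpha\cdot\beta$. Suppose $d=d(\alpha_1,\alpha_2)>0$. There are isotropic classes $\ell_1,\ell_2$ in the closed positive cone with $\alpha_1=\ell_1+\ell_2$ and $\alpha_2=e^d\ell_1+e^{-d}\ell_2$. A class in that cone is psef, and its volume is at least its square. Testing with $\gamma=\ell_1+e^{-d}\ell_2$ gives
\[
F(\alpha_1,\alpha_2)\leq1-e^{-d}\leq d\leq d(\mu,\alpha_1)+d(\mu,\alpha_2).
\]
Finally $d(\mu,\alpha_i)^2\leq2K(\mu,\alpha_i)$ and $c_2=2\sqrt2$.
\end{proof}

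\begin{proof}[Proof of Theorem \ref{thmA}]
The second inequality is Theorem \ref{three} with $\mu=\alpha$. For the first, take $\mu=\alpha+\beta$. Put $x=|\alpha|^{1/n}$ and $y=|\beta|^{1/n}$. Since $\pp{\mu}\cdot\mu=|\mu|$,
\[
xK(\mu,\alpha)+yK(\mu,\beta)=(x+y)B(\alpha,\beta).
\]
By Cauchy--Schwarz,
\[
\Big(\sqrt{K(\mu,\alpha)}+\sqrt{K(\mu,\beta)}\Big)^2\leq\frac{(x+y)^2}{xy}B(\alpha,\beta)\leq4\sigma(\alpha,\beta)B(\alpha,\beta).\qedhere
\]
\end{proof}

\section{Optimality of the constant}\label{secopt}

\subsection{Manifolds with $h^{1,1}=2$}
Suppose that $H^{1,1}(X)$ has a basis of nef classes $L_0,L_1$ with $L_0^n=L_1^n=0$. Neither class is big, so they span both the nef cone and the psef cone. Put
\[
v(\lambda)=\big((1-\lambda)L_0+\lambda L_1\big)^n,\qquad f=v^{1/n}.
\]

\begin{lem}\label{ranktwo}
With all functions evaluated at $\lambda=1/2$,
\[
c_n^{\rm opt}\geq2\sqrt2\,n\,\frac{1-(f'/2f)^2}{\sqrt{-f''/f}} .
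\]
\end{lem}

\begin{proof}
Let $x_0=(1-\lambda)/f$ and $x_1=\lambda/f$. The class $\alpha_\lambda=x_0L_0+x_1L_1$ has volume one. As $f$ is concave, $x_0$ is nonincreasing and $x_1$ is nondecreasing. Take $\alpha=\alpha_{1/2}$ and $\beta=\alpha_{1/2+\eps}$. Their greatest common lower bound is $x_0(\frac12+\eps)L_0+x_1(\frac12)L_1$. At $\lambda=1/2$ we have $\alpha^{n-1}\cdot L_0=f-f'/2$ and $-x_0'=(f+f'/2)/f^2$. Hence
\[
F(\alpha,\beta)=n\big(1-(f'/2f)^2\big)\eps+O(\eps^2).
\]
Taylor's formula also gives
\[
K(\alpha,\beta)=-\frac{f''}{2f}\eps^2+O(\eps^3),\qquad B(\alpha,\beta)=-\frac{f''}{8f}\eps^2+O(\eps^3).
\]
Here $\sigma(\alpha,\beta)=1$. Letting $\eps\to0$ proves the bound for both inequalities.
\end{proof}

\subsection{Flag varieties}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Let $X$ be the full flag variety of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$. Its dimension is $n=2,3,4,6$ respectively. The space $H^{1,1}(X)$ is the real weight plane, and the nef cone is the dominant chamber. By Weyl's dimension formula, the top self-intersection is proportional to the product of the $n$ positive coroots.

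Identify the plane with $\mathbb C$ so that the chamber is $|\arg z|\leq\pi/2n$. The product of the coroots is then proportional to $\operatorname{Re}z^n$. Take $L_0=1-i\tan(\pi/2n)$ and $L_1=1+i\tan(\pi/2n)$. Up to a positive factor,
\[
v(\lambda)=\operatorname{Re}\Big(1+i(2\lambda-1)\tan\frac\pi{2n}\Big)^n .
\]
At $\lambda=1/2$ we find $f'=0$ and $-f''/f=4(n-1)\tan^2(\pi/2n)$. Lemma \ref{ranktwo} gives $c_n^{\rm opt}\geq c_n$, and Theorem \ref{thmA} gives the reverse inequality.
\end{proof}

On these four varieties the bound of Theorem \ref{thmC} is attained, with $a$ proportional to $L_0+L_1$ and $\xi=L_1-L_0$.

\subsection{Hecke correspondences}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Let $\mathcal N$ be the moduli space of stable bundles of rank two with fixed odd determinant on a curve of large genus $g$. It is a projective manifold of dimension $3g-3$ with $b_2=1$. Let $\mathcal U$ be the restriction of the normalized Poincar\'e bundle to $\{x\}\times\mathcal N$. Then $h=c_1(\mathcal U)$ is the ample generator, and $\mathcal U$ is nef \cite[Theorem 4.1]{LM21}. Put $b=h^2-4c_2(\mathcal U)$. Thaddeus' formula \cite{Tha92} states that
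\[
h^i\cdot b^j=(-4)^{g-1}\,i!\;[z^{i-g+1}]\frac z{\sinh z}\qquad(i+2j=3g-3),
\]
where $[z^m]$ denotes the coefficient of $z^m$.

Let $X=\mathbb P(\mathcal U)$, of dimension $n=3g-2$. The class $\eta=2c_1(\mathcal O(1))-h$ has degree $2$ on the fibres and satisfies $\eta^2=b$. The classes $L_0=h$ and $L_1=h+\eta$ are nef. Only odd powers of $\eta$ contribute to $v(\lambda)=(h+\lambda\eta)^n$, so for $0\leq\lambda\leq1$,
\begin{align*}
v(\lambda)&=2\sum_j\binom n{2j+1}\lambda^{2j+1}\,h^{n-2j-1}\cdot b^j\\
&=2(-4)^{g-1}n!\,[z^{2g-2}]\frac{\sinh\lambda z}{\sinh z}
=4^gn!\sum_{k\geq1}(-1)^{k-1}\frac{\sin k\pi\lambda}{(k\pi)^{2g-1}} .
\end{align*}
The last step uses the Fourier expansion
\[
\frac{\sinh\lambda z}{\sinh z}=\sum_{k\geq1}(-1)^{k-1}\frac{2k\pi\sin k\pi\lambda}{z^2+k^2\pi^2}\qquad(|\lambda|<1).
\]
This expression for $v$ is a case of Witten's volume formula \cite{Wit91}. It shows that $v(0)=v(1)=0$, so Lemma \ref{ranktwo} applies. At $\lambda=1/2$ the first term dominates: $v'/v=O(4^{-g})$ and $-v''/v=\pi^2+O(4^{-g})$. Thus $f'/f=O(4^{-g})$ and $-f''/f=(\pi^2+O(4^{-g}))/n$. We obtain
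\[
c_n^{\rm opt}\geq\frac{2\sqrt2}\pi\,n^{3/2}\big(1-O(4^{-g})\big)\qquad\text{for }n=3g-2 .
\]

To reach the other dimensions, use $X\times\mathbb P^m$ with $m=1,2$. Add the hyperplane class of $\mathbb P^m$ to the classes $\alpha,\beta$ from the proof of Lemma \ref{ranktwo}. The psef cone of the product is the product of the psef cones, so $F$ is unchanged. The deficits become $\frac n{n+m}K$ and $(1+B)^{n/(n+m)}-1$, which are smaller than before. So the same lower bound holds in dimensions $3g-1$ and $3g$. Since $c_n=\frac{2\sqrt2}\pi n^{3/2}(1+O(1/n))$, the claim follows from Theorem \ref{thmA}.
\end{proof}

The model $\operatorname{Re}z^n$ makes sense for every $n$, but only crystallographic dihedral groups come with a flag variety. This leaves the following open.

\begin{ques}
Is $c_n^{\rm opt}=c_n$ for $n=5$ and for $n\geq7$?
\end{ques}

\end{document}
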